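\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\UU}{\boldsymbol{U}}
\newcommand{\VV}{\boldsymbol{V}}
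\newcommand{\YY}{\boldsymbol{Y}}
\newcommand{\GFq}{\mathrm{GF}(q)}
\newcommand{\e}{\varepsilon}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\ld}{\underline{\delta}}
\newcommand{\ud}{\overline{\delta}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eop}{\hfill$\blacksquare$\par\medskip}

\allowdisplaybreaks

\title{Relative Hash Property and the Optimal Sparsity of Matrices for Maximum-Likelihood Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper sets out to determine how sparse the matrices of a code with maximum-likelihood coding can be. Muramatsu and Miyake achieved the optimal rates of the Slepian-Wolf, Gel'fand-Pinsker, Wyner-Ziv, and One-helps-one problems with column weight $O(\log n)$. We introduce a hash property relative to a source and prove it for matrices of bounded weight. For lossless coding with side information over any finite field, the least redundancy at average row weight $d$ is shown to be $\Theta(G^d)$, where $G$ is an explicit constant of the source. Over a prime field, Gallager's converse bound is attained up to $O(d^2G^{2d})$, and this error term cannot be improved in general. When $G>0$, the optimal second-order rate is attained if and only if $\sqrt nG^d\to0$. For the Gel'fand-Pinsker and Wyner-Ziv problems, the optimal rates are attained with no gap by matrices whose weights depend only on the alphabet sizes.
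\end{abstract}
\begin{IEEEkeywords}
Shannon theory, hash property, sparse matrix, parity-check density, maximum-likelihood coding, coding with side information
\end{IEEEkeywords}

\section{Introduction}

Our goal is to find the sparsest matrices with which maximum-likelihood (ML) coding solves the Slepian-Wolf, Gel'fand-Pinsker, Wyner-Ziv, and One-helps-one problems (see \cite{EK} for these problems). Muramatsu and Miyake \cite{MM} achieved the optimal rates of all four, for general memoryless sources and channels, with column weight $O(\log n)$ at block length $n$. Their tool is the hash property. Its later strengthening \cite{MM10}\cite{M13} also uses logarithmic weight. We first introduce a hash property relative to a given source. Next, we prove it for an ensemble whose weights need not grow with $n$. Finally, we derive coding theorems, with matching converses for the Slepian-Wolf problem.

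One number governs the results. For a source $U\in\GFq$ with side information $V$ and a nontrivial additive character $\psi$, let
\begin{equation}
 \phi(t)\equiv E\Big[\big|E[\psi(tU)\,|\,V]\big|^2\Big],
 \qquad
 G\equiv\Big[\prod_{t\neq0}\phi(t)\Big]^{1/(q-1)}.
 \label{eq:G}
\end{equation}
For example, $G=(1-2p)^2$ for a Bernoulli($p$) source. Our results, and their relation to earlier work, are as follows.
\begin{itemize}
 \item The least average row weight with which $U$ can be compressed to the rate $H(U|V)+\gamma$ is
 \[
  \frac{\log(1/\gamma)}{\log(1/G)}+O(1)
 \]
 whenever $0<G<1$. It stays bounded as $\gamma\to0$ when $G=0$. If $q$ is prime or the source has full support, we determine the $O(1)$ term up to $o(1)$.

 For binary-input symmetric channels, the lower bound is due to Gallager \cite{G63} and was extended and sharpened in \cite{BKLM}\cite{SU}\cite{WS}\cite{S09}. Sason and Urbanke \cite{SU} achieved the order $\log(1/\gamma)$ for these channels, and showed tightness of the bound for the erasure channel. For regular binary ensembles, a large-degree expansion was obtained by the replica method in \cite{Mon}, and rigorous variational formulas are studied in \cite{GMU}. Our proof uses neither. It shows that Gallager's bound on the redundancy is asymptotically exact, including its leading constant, and it needs no symmetry and no binary alphabet.

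 \item We show that Gallager's bound is not exactly attained. For a Bernoulli source, the least rate exceeds it by $\Theta(d^2G^{2d})$, where $d$ is the average row weight.

 \item The bounds are uniform from constant to polylogarithmic $d$. When $0<G<1$, the second-order rate of unrestricted codes \cite{Str} is attained exactly when $d-\log n/[2\log(1/G)]\to\infty$. Second-order achievability for sparse ensembles is studied in \cite{LE}; we know of no earlier determination of the required weight.

 \item The Gel'fand-Pinsker capacity and the Wyner-Ziv function are achieved, for every channel and source with finite alphabets, with weights that depend only on the alphabet sizes. The weights depend neither on $n$ nor on the gap to the optimal rate. The codes have the form given in \cite{MM}.

 Wainwright and Martinian \cite{WM} obtained finite degrees for the binary symmetric versions of these problems. For binary-input symmetric channels without state, capacity is achieved with bounded graphical complexity in \cite{HA}, and Kasai \cite{K1}\cite{K2} recently achieved it with MacKay-Neal codes of small fixed degrees. A comparison is made in Remark~\ref{rem:mn}.

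 \item For two Slepian-Wolf encoders, we determine the loss in each of the three rate inequalities up to a constant factor, and up to a factor $1+o(1)$ for binary sources. For the One-helps-one problem, the helper needs only constant weights, and the main encoder has redundancy $O(G^d)$.
\end{itemize}

\section{Definitions and Notations}

Alphabets are finite and logarithms are natural. Sequences are written in boldface, and a distribution evaluated at a sequence means the product distribution. The empirical distribution of $\uu$ is $\nu_{\uu}$, and joint empirical distributions are written $\nu_{\uu\vv}$ and so on. The $\ell_1$ norm is $\|\cdot\|$, the binary entropy function is $h$, and $\chi(\cdot)$ is the indicator of a statement. The weight of a vector is the number of its nonzero entries. The rate of an $l\times n$ matrix over $\GFq$ is $(l/n)\log q$.

A \emph{source} is a pair $(U,V)$ with distribution $\mu$ on $\U\times\V$, where $\U=\GFq$. Symbols $v$ of probability zero are deleted, and $V$ may be constant. We define
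\[
 \hmu_v(t)\equiv\sum_u\mu(u|v)\psi(tu),
 \qquad
 \mu^*(u,u',v)\equiv\mu(v)\mu(u|v)\mu(u'|v),
\]
so that $\phi(t)=\sum_v\mu(v)|\hmu_v(t)|^2$. By Parseval's identity, $G<1$ if and only if $H(U|V)>0$.

The ML coding function of a matrix $A$ is
\[
 g_A(\cc|\vv)\equiv\arg\max_{\uu:A\uu=\cc}\mu(\uu|\vv),
\]
with ties broken by a fixed order on $\U^n$. We write $g_{AB}(\cc,\bb|\vv)$ for the ML coding function of the matrix obtained by stacking $A$ on $B$.

The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on the source and on the parameters $r_0$ and $b$ of Section~\ref{sec:ensemble}, and never on $n$ or $d$.

\section{Relative Hash Property}

\subsection{Two relaxations}

An ensemble of fixed rate with the hash property of \cite{MM} compresses every source of smaller entropy. Gallager's bound rules this out for bounded weights, so we relax the property in two ways.

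First, a sharp bound on the probability that $\uu$ and $\uu'$ collide is needed only when $\uu'$ looks like a conditionally independent copy of $\uu$. All other $\uu'$ have exponentially small total likelihood. Second, for each $(\uu,\vv)$ we may discard a few matrices. We will discard those for which $A\uu$ is an unusually probable syndrome. This second step is what gives the exact leading constant.

\subsection{Formal definition}

\begin{df}
A distribution $p_A$ on $l\times n$ matrices has the \emph{$(\alpha,\beta)$-hash property relative to $\mu$} if, for every $(\uu,\vv)\in\U^n\times\V^n$, there is a set $\E(\uu,\vv)$ of matrices such that $p_A(\E(\uu,\vv))\leq\beta$ and
\begin{equation}
 p_A\big(\{A\notin\E(\uu,\vv):A\uu=A\uu'\}\big)
 \leq\alpha q^{-l}\exp\Big(\frac n8\|\nu_{\uu\uu'\vv}-\mu^*\|^2\Big)
 \label{eq:hash}
\end{equation}
for all $\uu'\neq\uu$.
\end{df}

\subsection{Basic lemmas}

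The following lemmas play the roles of the collision-resistant and saturating properties of \cite{MM}. All proofs are given in Section~\ref{sec:proof}.

\begin{lem}
\label{lem:collision}
Let $p_A$ have the $(\alpha,\beta)$-hash property relative to $\mu$. Let $\tmu(u|v)$ be a conditional distribution, let $\tmu(\uu|\vv)>0$, and put
\[
 \eta\equiv\|\nu_{\uu\vv}-\mu\|+\max_v\|\tmu(\cdot|v)-\mu(\cdot|v)\|.
\]
Then the probability that some $\uu'\neq\uu$ satisfies $A\uu'=A\uu$ and $\tmu(\uu'|\vv)\geq\tmu(\uu|\vv)$ is at most
\[
 \beta+\frac{\alpha(n+1)^{q^2|\V|}e^{n\eta^2/2}}{q^l\,\tmu(\uu|\vv)}.
\]
\end{lem}

\begin{lem}
\label{lem:pair}
Let $\X$ and $\Y$ be finite fields. Let $A$ and $B$ be independent, with $l_A$ and $l_B$ rows, and let them have the $(\alpha_A,\beta_A)$- and $(\alpha_B,\beta_B)$-hash properties relative to $\mu_X$ and $\mu_Y$, respectively. Let $\mu_{XY}(\xx,\yy)>0$ and $\eta\equiv\|\nu_{\xx\yy}-\mu_{XY}\|$. Then the probability that some $\xx'\neq\xx$ and $\yy'\neq\yy$ satisfy $A\xx'=A\xx$, $B\yy'=B\yy$, and $\mu_{XY}(\xx',\yy')\geq\mu_{XY}(\xx,\yy)$ is at most
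\[
 \beta_A+\beta_B+\frac{\alpha_A\alpha_B(n+1)^{|\X|^2|\Y|^2}e^{n\eta^2/2}}{|\X|^{l_A}|\Y|^{l_B}\mu_{XY}(\xx,\yy)}.
\]
\end{lem}

\begin{lem}
\label{lem:saturation}
Assume that $\mu(u|v)>0$ for all $u$ and $v$, that $l=\lfloor nH(U|V)/\log q\rfloor$, and that $p_A$ has the $(e^{o(n)},0)$-hash property relative to $\mu$. Let $A$, $\VV$, and $\UU_0$ be independent, where $\VV$ is drawn from the source and $\UU_0$ is uniform on $\U^n$. Put $\UU^*\equiv g_A(A\UU_0|\VV)$. Then there is an event $\cS$ of probability $1-o(1)$ on which $\rank A\geq l-o(n)$, and such that
\[
 P(\cS,\ \UU^*=\uu\mid A,\VV=\vv)\leq e^{o(n)}\mu(\uu|\vv)
\]
uniformly in $A$, $\uu$, and $\vv$.
\end{lem}

\section{Relative Hash Property for Ensemble of Sparse Matrices}

\subsection{Deficiency of a row}

A \emph{pattern} of length $k\geq0$ is a list $\ba=(a_1,\ldots,a_k)$ of nonzero elements of $\GFq$. The pattern of a row is the list of its nonzero entries. For independent copies $(U_i,V_i)$ of the source, the \emph{deficiency} of $\ba$ is
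\[
 \delta(\ba)\equiv\log q-H(a_1U_1+\cdots+a_kU_k\mid V_1,\ldots,V_k).
\]
A pattern of length $k$ is called
\begin{itemize}
 \item \emph{balanced} if each nonzero element occurs at least $\lfloor k/(q-1)\rfloor$ times;
 \item \emph{mixing} if $q$ is prime, or if each nonzero element occurs at least $\lfloor k/(2q)\rfloor$ times;
 \item \emph{admissible} if it is balanced, or if $G>0$ and it minimizes $\delta$ among the mixing patterns of length $k$.
\end{itemize}
Let $\ld(d)$, for real $d\geq0$, be the lower convex envelope of $k\mapsto\min\delta(\ba)$, where the minimum is over all patterns of length $k$. Define $\ud(d)$ in the same way with the minimum over mixing patterns.

For $q=2$ there is one pattern of each length. The power series of $h$ gives its deficiency, which is convex in the length. Hence for integers $d$ we obtain the quantity that appears in \cite{WS}:
\begin{equation}
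 \ld(d)=\ud(d)=\sum_{m\geq1}\frac{\big(E[\hmu_V(1)^{2m}]\big)^d}{2m(2m-1)}.
 \label{eq:binary}
\end{equation}

\begin{lem}
\label{lem:delta}
If $G=0$, then $\ld(d)=\ud(d)=0$ for $d\geq q-1$. If $0<G<1$, then the following hold.
\begin{enumerate}
 \item $G^d/4\leq\ld(d)\leq\ud(d)\leq CG^d$.
 \item The value of either envelope at $d$ is attained by a mixture of two lengths in $[d-C,d+C]$. For $d\geq1$, the one-sided derivatives of $\log\ld$ lie in $[-C,-c]$.
 \item If $q$ is prime, then $\ud=\ld$. If $\mu(u|v)>0$ for all $u$ and $v$, then $\ud(d)/\ld(d)\to1$ as $d\to\infty$.
\end{enumerate}
\end{lem}

\subsection{The ensemble}
\label{sec:ensemble}

We use an expurgated version of Gallager's layered ensemble \cite{G63} with prescribed coefficients. Fix $r_0\in(0,1]$ and $b\geq1$. Let
\[
 2b\leq d\leq(\log n)^2,\qquad r_0n\leq l\leq2n,
\]
and let $\ba_q,\ldots,\ba_l$ be patterns with lengths in $[d-b,d+b]$. Put $c_1\equiv\log[2/(1+e^{-1/32})]$. Fix $\xi\in(0,1/4]$, depending only on $q$ and $r_0$, such that
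\begin{equation}
 h(2\xi)+2\xi\log q\leq c_1r_0/4.
 \label{eq:xi}
\end{equation}
An $l\times n$ matrix $A$ is generated in four steps.
\begin{enumerate}
 \item Divide the rows $q,\ldots,l$ greedily into consecutive \emph{layers}, each of total pattern length at most $n$.
 \item Independently for each layer, assign the entries of its patterns to distinct columns uniformly at random.
 \item Call the rows $q,\ldots,\lceil r_0n\rceil$ the \emph{head}. Condition on the event that the kernel of the head has no nonzero vector of weight at most $2\xi n$.
 \item For each $u\neq0$, this kernel has at most one vector within Hamming distance $\xi n$ of $(u,\ldots,u)$. Choose the rows $1,\ldots,q-1$ as unit vectors, by a fixed rule depending only on the head, so that none of these vectors lies in $\ker A$.
\end{enumerate}
Thus no nonzero vector of $\ker A$ is within distance $\xi n$ of a constant vector.

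Every layer except the last has more than $n-2d$ entries. For large $n$ there are therefore at most $5d$ layers. If the average pattern length is at most $d$, then every column has weight at most $dl/n+q+1$. Moreover, for $r_0n\leq l'\leq l$, the first $l'$ rows of $A$ follow the ensemble with patterns $\ba_q,\ldots,\ba_{l'}$.

\begin{thm}
\label{thm:hash}
Let $G<1$. There are $C$, $d_0$, and $n_0$, depending only on $\mu$, $r_0$, and $b$, with the following property. If $n\geq n_0$, $d\geq d_0$, and all patterns are admissible, then the ensemble has the $(\alpha,1/n)$-hash property relative to $\mu$, where
\[
 \log\alpha=\sum_{j=q}^l\delta(\ba_j)+C\big[nd^2G^{2d}+n^{3/4}G^d+n^{1/3}\big].
\]
If $G=0$, then it has the $(e^{Cn^{1/3}},0)$-hash property, and $d_0$ depends only on $q$, $r_0$, and $b$.
\end{thm}

\section{Coding Theorems}

\subsection{Slepian-Wolf Problem}

We begin with one encoder, which sends $A\uu$ to a decoder that knows $\vv$. The decoder outputs $g_A(A\uu|\vv)$, which is the optimal rule. For $0<\e<1$ and $d\geq1$, let $l^*=l^*(n,d,\e)$ be the least number of rows of a matrix with average row weight at most $d$ and error probability at most $\e$. We write
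\[
 H\equiv H(U|V),\qquad\sigma^2\equiv\Var[\log\mu(U|V)],
\]
and let $Q$ be the standard Gaussian tail function. The next theorem is the main result.

\begin{thm}
\label{thm:main}
Let $H>0$. There are $C$ and $d_0$, depending only on $\mu$, such that
\begin{align}
 l^*[\log q-\ld(d)]&\geq nH+\sqrt n\sigma Q^{-1}(\e)-o(\sqrt n+nG^d),
 \label{eq:lower}
 \\
 l^*[\log q-\ud(d)]&\leq nH+\sqrt n\sigma Q^{-1}(\e)+Cnd^2G^{2d}+o(\sqrt n+nG^d)
 \label{eq:upper}
\end{align}
for every fixed $\e$ as $n\to\infty$, uniformly in $d_0\leq d\leq(\log n)^2$. The bound (\ref{eq:upper}) is met by $l\times n$ matrices with all row weights at most $d+C$ and all column weights at most $dl/n+C$.
\end{thm}

Let $R(d)\equiv\lim_{\e\to0}\limsup_{n\to\infty}(l^*/n)\log q$ be the least rate at weight $d$, and let $d(\gamma)\equiv\inf\{d:R(d)\leq H+\gamma\}$.

\begin{cor}
\label{cor:main}
Let $H>0$. If $G=0$, then $R(d)=H$ for all $d\geq d_0$. If $G>0$, then the following hold.
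\begin{enumerate}
 \item $R(d)-H=\Theta(G^d)$ as $d\to\infty$. If $q$ is prime and $d\geq d_0$, then
 \begin{equation}
  0\leq R(d)-\frac{H\log q}{\log q-\ld(d)}\leq Cd^2G^{2d}.
  \label{eq:gallager}
 \end{equation}
 \item As $\gamma\to0$, we have $d(\gamma)=\log(1/\gamma)/\log(1/G)+O(1)$, and the least maximum column weight at rate $H+\gamma$ is $d(\gamma)H/\log q+O(1)$. If $q$ is prime or $\mu$ has full support, then
 \[
  d(\gamma)=\ld^{-1}\Big(\frac{\gamma\log q}H\Big)+o(1).
 \]
 \item For $d=d(n)\in[d_0,(\log n)^2]$, we have $l^*\log q=nH+\sqrt n\sigma Q^{-1}(\e)+o(\sqrt n)$ if and only if $\sqrt nG^d\to0$.
\end{enumerate}
\end{cor}

For a Bernoulli($p$) source with $0<p<1/2$ and integers $d\to\infty$, (\ref{eq:binary}) and (\ref{eq:gallager}) give
\[
 R(d)-h(p)\sim\frac{h(p)}{2\log2}(1-2p)^{2d}.
\]
The same source shows that the error term in (\ref{eq:gallager}) has the right order.

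\begin{thm}
\label{thm:sharp}
For a Bernoulli($p$) source with $0<p<1/2$ and all sufficiently large $d$,
\[
 R(d)-\frac{H\log2}{\log2-\ld(d)}\geq cd^2G^{2d}.
\]
\end{thm}

\begin{rem}
Let $U$ be a uniform input of a binary-input symmetric channel with output $V$. Then $\log2-R(d)$ is the largest design rate of reliable parity-check codes of average row weight at most $d$. In this case the left inequality in (\ref{eq:gallager}) is the bound of \cite{G63}\cite{WS}. The right inequality is the new part.
\end{rem}

Next, let $X$ and $Y$ take values in finite fields. Two encoders send $A\xx$ and $B\yy$, and the decoder maximizes $\mu_{XY}$ over the pairs with these values. We call $(R_X,R_Y)$ \emph{achievable with weight $d$} if the error probability can tend to zero with matrices of at most these rates and of average row weight at most $d$. Consider the inequalities
\begin{equation}
\begin{gathered}
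 R_X[1-\theta_{X|Y}]\geq H(X|Y),\qquad
 R_Y[1-\theta_{Y|X}]\geq H(Y|X),
 \\
 R_X[1-\theta_X]+R_Y[1-\theta_Y]\geq H(X,Y).
\end{gathered}
\label{eq:region}
\end{equation}
Each $\theta$ belongs to the source named in its subscript. In the next theorem, $q$, $G$, and $\delta$ refer to that source.

\begin{thm}
\label{thm:sw}
Let $H(X|Y)>0$ and $H(Y|X)>0$. Let $d$ be a sufficiently large integer, and fix a balanced pattern $\ba$ of length $d$ over each of the two fields. Let $R_X\leq\log|\X|$ and $R_Y\leq\log|\Y|$.
\begin{enumerate}
 \item If $(R_X,R_Y)$ is achievable with weight $d$, then (\ref{eq:region}) holds with $\theta=\ld(d)/\log q$.
 \item If (\ref{eq:region}) holds strictly with $\theta=[\delta(\ba)+Cd^2G^{2d}]/\log q$, then $(R_X,R_Y)$ is achievable with weight $d$.
\end{enumerate}
Both values of $\theta$ lie between $cG^d$ and $CG^d$. For binary sources they differ by $O(d^2G^{2d})$.
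\end{thm}

In particular, if both marginals are uniform, then $\theta_X=\theta_Y=0$. Every point of the face $R_X+R_Y=H(X,Y)$ other than its endpoints is then approached arbitrarily closely with one fixed weight.

\subsection{Gel'fand-Pinsker Problem}
\label{sec:gp}

A channel $\mu_{Y|XZ}$ has a memoryless state $Z$ known to the encoder. Its capacity is the maximum of $I(W;Y)-I(W;Z)$ over $\mu_{W|Z}$ and maps $X=f(W,Z)$, with $|\W|\leq|\X||\Z|$ \cite[Chapter 7]{EK}.

We use the construction of \cite{MM} with an auxiliary variable on a field $\GFq$. Two matrices $A$ and $B$ and a vector $\cc$ are fixed, and the message $\mm$ is uniform on $\GFq^{l_B}$. The encoder computes $\ww\equiv g_{AB}(\cc,\mm|\zz)$ and sends $x_i\equiv f(w_i,z_i)$. The decoder outputs $Bg_A(\cc|\yy)$.

\begin{thm}
\label{thm:gp}
There is $w_0$, depending only on $|\X||\Z|$, with the following property. For every channel and every $R$ below its capacity, there are codes of the above form with rate at least $R$ and vanishing error probability, in which all rows and columns of $A$ and $B$ have weight at most $w_0$.
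\end{thm}

The idea is that the auxiliary variable can always be chosen with $G=0$. Given $W$, let $q$ be the least power of two with $q\geq2|\W|$. Fix a surjection $\pi:\GFq\to\W$ with $\pi(w+1)=\pi(w)$. For $0<\eta<1$, let $W'$ equal $W$ with probability $1-\eta$, and be uniform on $\W$ otherwise. Let $\widetilde W$ be uniform on $\pi^{-1}(W')$, and apply $f$ to $W'=\pi(\widetilde W)$. We call $\widetilde W$ the \emph{$\eta$-lift} of $W$.

Given the encoder's observation, $\widetilde W$ has full support. If $V$ is a constant or one of the given variables of the problem, then the conditional distribution of $\widetilde W$ given $V$ is invariant under $w\mapsto w+1$. Its Fourier transform therefore vanishes at every $t$ with $\psi(t)=-1$. Hence the source $(\widetilde W,V)$ satisfies
\begin{equation}
 G=0,\qquad H(\widetilde W|V)\geq\log2,\qquad
 I(\widetilde W;V)=I(W';V)\to I(W;V)\quad(\eta\to0).
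 \label{eq:lift}
\end{equation}

\begin{rem}
\label{rem:mn}
The uniform bit contained in $\widetilde W$ acts like the punctured variables of MacKay-Neal codes \cite{MN}. Hidden variables are a known way around Gallager's bound \cite{HA}\cite{K1}. They also arise from universal hash functions computed by circuits of linear size \cite{IKOS}\cite{DI}, if every gate is regarded as a variable. In Theorem~\ref{thm:gp}, the matrices $A$ and $B$ are themselves sparse and act on the $n$ auxiliary symbols. Many-to-one input maps for sparse codes appear in \cite{BB}, where they serve to shape the input distribution. The results of \cite{K1}\cite{K2} give explicit small degrees, and \cite{K2} uses iterative decoding. Theorem~\ref{thm:gp} offers neither, but it covers all channels with state and all rates with one $w_0$.
\end{rem}

\subsection{Wyner-Ziv Problem}

Let $X$ be a source, $Z$ the side information at the decoder, and $\rho$ a bounded distortion measure. The Wyner-Ziv function $R_{X|Z}(D)$ is the minimum of $I(X;Y)-I(Y;Z)$ over $\mu_{Y|X}$ and $f$ with $E[\rho(X,f(Y,Z))]\leq D$, where $|\Y|\leq|\X|+1$ \cite[Chapter 11]{EK}.

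As in \cite{MM}, the encoder sends $\bb\equiv Bg_A(\cc|\xx)$. The decoder computes $\yy\equiv g_{AB}(\cc,\bb|\zz)$ and outputs the symbols $f(y_i,z_i)$.

\begin{thm}
\label{thm:wz}
There is $w_0$, depending only on $|\X|$, with the following property. For every source, distortion measure, feasible $D$, and $\gamma>0$, and for all large $n$, there is a code of the above form with rate at most $R_{X|Z}(D)+\gamma$ and expected distortion per symbol at most $D+\gamma$, in which all rows and columns of $A$ and $B$ have weight at most $w_0$.
\end{thm}

With constant $Z$, Theorems~\ref{thm:gp} and~\ref{thm:wz} cover ordinary channel coding and lossy source coding.

\subsection{One-helps-one Problem}

Here only $X\in\GFq$ is to be recovered, and a helper observes $Y$. The rate region is the union of the sets $\{R_X\geq H(X|Z),\ R_Y\geq I(Y;Z)\}$ over Markov chains $X-Y-Z$ \cite[Chapter 10]{EK}. The helper describes a sequence $\zz$ with the lossy code above, and the main encoder sends $\widehat B\xx$.

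\begin{thm}
\label{thm:oho}
Fix $Z$ with $H(X|Z)>0$, and let $G$ and $\ud$ belong to the source $(X,Z)$. For all sufficiently large $d$, every pair with
\[
 R_X\Big[1-\frac{\ud(d)}{\log q}\Big]>H(X|Z)+Cd^2G^{2d},
 \qquad R_Y>I(Y;Z)
\]
is achieved with vanishing error probability by a matrix $\widehat B$ of average row weight at most $d$ and by helper matrices whose weights are bounded in terms of $|\Z|$.
\end{thm}

\section{Proof of Lemmas and Theorems}
\label{sec:proof}

The standard facts (A1)--(A5) used below are listed in the Appendix.

\subsection{Proof of Lemmas \ref{lem:collision}--\ref{lem:saturation}}

{\it Proof of Lemma \ref{lem:collision}:}
Let $\nu$ be a possible value of $\nu_{\uu\uu'\vv}$, and let $D$ be its divergence from $\nu_{\uu\vv}(u,v)\tmu(u'|v)$. By Pinsker's inequality, $\|\nu-\mu^*\|\leq\sqrt{2D}+\eta$. Hence $\|\nu-\mu^*\|^2/4\leq D+\eta^2/2$. Summing over $\nu$ and using (A1), we obtain
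\begin{equation}
 \sum_{\uu'}\tmu(\uu'|\vv)\exp\Big(\frac n4\|\nu_{\uu\uu'\vv}-\mu^*\|^2\Big)
 \leq(n+1)^{|\U|^2|\V|}e^{n\eta^2/2}.
 \label{eq:sum}
\end{equation}
The indicator of the event in the lemma is at most
\[
 \chi(A\in\E(\uu,\vv))+\sum_{\uu'\neq\uu}\frac{\tmu(\uu'|\vv)}{\tmu(\uu|\vv)}\chi(A\notin\E(\uu,\vv),\ A\uu'=A\uu).
\]
The lemma follows from (\ref{eq:hash}) and (\ref{eq:sum}).
\eop

{\it Proof of Lemma \ref{lem:pair}:}
Discard both exceptional sets and multiply the two bounds (\ref{eq:hash}). Taking marginals does not increase the $\ell_1$ distance, so the product of the two exponential factors is at most $\exp(n\|\nu_{\xx\yy\xx'\yy'}-\mu_{XY}\times\mu_{XY}\|^2/4)$. Now argue as above, using (\ref{eq:sum}) for the alphabet $\X\times\Y$; that inequality uses no field structure.
\eop

{\it Proof of Lemma \ref{lem:saturation}:}
Write $H\equiv H(U|V)$. With probability $1-o(1)$, the sequence $\vv$ satisfies $\|\nu_{\vv}-\mu_V\|\leq n^{-1/4}/2$. Fix such a $\vv$ and let $\T\equiv\{\uu:\|\nu_{\uu\vv}-\mu\|\leq n^{-1/4}\}$. By (A1), $|\T|=e^{nH+o(n)}$. Also $\mu(\uu|\vv)=e^{-nH+o(n)}$ on $\T$.

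By (\ref{eq:hash}) and (\ref{eq:sum}), the expected number of pairs in $\T^2$ with $A\uu=A\uu'$ is at most $|\T|e^{o(n)}$. By Markov's inequality, the actual number obeys a bound of the same form with probability at least $1-1/n$. In that case the Cauchy-Schwarz inequality gives
\[
 |A\T|\geq|\T|e^{-o(n)}=q^le^{-o(n)}.
\]
Hence $\rank A\geq l-o(n)$, and the set $\T+\ker A$ has uniform measure at least $e^{-o(n)}$.

By (A2), $\UU_0$ is within Hamming distance $o(n)$ of this set with probability $1-o(1)$. Its coset then contains a sequence within distance $o(n)$ of $\T$. Since $\mu(u|v)$ is positive, that sequence has likelihood at least $e^{-nH-o(n)}$, and so does $\UU^*$. Thus, for a suitable $s_n=o(n)$, the event
\[
 \cS\equiv\{\rank A\geq l-s_n,\ \mu(\UU^*|\VV)\geq e^{-nH-s_n}\}
\]
has probability $1-o(1)$. Finally, $\UU^*=\uu$ implies $A\UU_0=A\uu$, which has conditional probability $q^{-\rank A}$. For every $(A,\uu,\vv)$ allowed by $\cS$, this is at most $e^{o(n)}\mu(\uu|\vv)$.
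\eop

\subsection{Proof of Lemma \ref{lem:delta}}

For a pattern $\ba$ of length $k$, let $S\equiv\sum_ia_iU_i$. For $\vv\in\V^k$, Fourier inversion and Parseval's identity give
\begin{align}
 F_{\ba}(s,\vv)&\equiv qP(S=s|V^k=\vv)=1+\sum_{t\neq0}\psi(-ts)\prod_{i=1}^k\hmu_{v_i}(a_it),
 \label{eq:F}
 \\
 \kappa(\ba)&\equiv E\Big[\frac1q\sum_s[F_{\ba}(s,V^k)-1]^2\Big]=\sum_{t\neq0}\prod_{i=1}^k\phi(a_it).
 \notag
\end{align}
The deficiency $\delta(\ba)=E[\log F_{\ba}(S,V^k)]$ is a conditional divergence from the uniform distribution, and $\kappa(\ba)$ is the corresponding chi-square divergence. Pinsker's inequality, the bound $\log x\leq x-1$, and the inequality of arithmetic and geometric means give
\begin{equation}
 \frac{\kappa(\ba)}{2q}\leq\delta(\ba)\leq\kappa(\ba),
 \qquad\kappa(\ba)\geq(q-1)G^k.
 \label{eq:kappa}
\end{equation}

Appending one copy of each nonzero element to $\ba$ multiplies $\kappa(\ba)$ by $G^{q-1}$. So a balanced pattern has $\kappa\leq CG^k$ if $G>0$, and $\kappa=0$ if $G=0$ and $k\geq q-1$. Together with the convexity of $G^d$, this proves the statement for $G=0$ and part 1. By (\ref{eq:kappa}) it also shows that
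\begin{equation}
 \kappa(\ba)\leq CG^k\quad\text{for admissible $\ba$ of length $k\geq q-1$}.
 \label{eq:adm}
\end{equation}

Now let $0<G<1$. Each envelope is convex and positive and tends to zero. It is therefore decreasing and consists of bounded linear pieces with integer endpoints. If it is linear on $[k_1,k_2]$, then its value at the midpoint is at least $G^{k_1}/8$ and at most $CG^{(k_1+k_2)/2}$. Hence $k_2-k_1\leq C$. By part 1, there is a constant $m$ with $\ld(d+m)\leq\ld(d)/2$ for all $d$. By convexity, the slopes of $\ld$ at $d$ have modulus between $\ld(d)/(2m)$ and $\ld(d-1)\leq C\ld(d)$. This proves part 2.

If $q$ is prime, every pattern is mixing. If $\mu$ has full support, then $|\hmu_v(t)|<1$ for $t\neq0$, so $F_{\ba}\to1$ uniformly as $k\to\infty$. It follows that $\delta(\ba)=[1/2+o(1)]\kappa(\ba)$ uniformly in $\ba$. Let $\kappa_k$ be the minimum of $\kappa$ at length $k$. The ratio $\kappa_k/G^k\geq q-1$ is non-increasing along each residue class modulo $q-1$, so it converges along each class. For large $k$, choose $k'\in[k/4,k/2]$ in the class of $k$. Extend an optimal pattern of length $k'$ to length $k$ by appending copies of all nonzero elements. The result is mixing and has $\kappa=\kappa_{k'}G^{k-k'}=[1+o(1)]\kappa_k$. Part 3 now follows from part 2.
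\eop

\subsection{Proof of Theorem \ref{thm:hash}}

We first study one row. Write $F\equiv F_{\ba}$. Let $\tF\equiv F$ where $F>0$, and $\tF\equiv1$ elsewhere. Put
\[
 \Phi_\lambda\equiv\frac{\tF^\lambda-1}\lambda\quad(0<|\lambda|\leq1),
 \qquad\Phi_0\equiv\log\tF,
 \qquad\Lambda_{\ba}(\vv)\equiv\sum_{t\neq0}\prod_i|\hmu_{v_i}(a_it)|.
\]
By (\ref{eq:F}) and the Cauchy-Schwarz inequality,
\begin{equation}
 |F-1|\leq\Lambda_{\ba}\leq q,\qquad E[\Lambda_{\ba}(V^k)^2]\leq q\kappa(\ba).
 \label{eq:Lambda}
\end{equation}

\begin{lem}
\label{lem:taylor}
For every pattern and every $|\lambda|\leq1$,
\[
 |\Phi_\lambda-(F-1)|\leq C(F-1)^2,\qquad|\Phi_\lambda-\Phi_0|\leq C|\lambda|(F-1)^2.
\]
\end{lem}
{\it Proof:}
Let $p$ be the least positive value of $\mu(u|v)$. Given $\vv$, add the terms $a_iU_i$ one at a time, and follow the least positive probability of the partial sum. In any step it retains at least a fraction $p$ of its value. If the size of the support does not grow, then all the relevant translates of the old support coincide, so this probability does not decrease. The support grows at most $q-1$ times. Thus $F\in\{0\}\cup[p^{q-1},q]$. The claims are immediate at $F=0$ and follow from Taylor's theorem on the interval.
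\eop

For a distribution $\nu$ on $\U\times\U\times\V$, let $E_\nu$ denote the expectation over independent triples $(U_i,U'_i,V_i)$ with distribution $\nu$. Put $S'\equiv\sum_ia_iU'_i$. The next lemma is the key estimate.

\begin{lem}
\label{lem:perturb}
Let $G<1$. There are $x_0>0$ and $k_0$ such that, for every admissible pattern of length $k\geq k_0$, every $\nu$ with $x\equiv\|\nu-\mu^*\|\leq x_0$, and $0<\lambda\leq1$,
\begin{align}
 E_\nu\Big[\frac{q\chi(S=S')}{\tF(S,V^k)}\Big]&\leq1+\frac{x^2}{32}+Ck^2G^{2k},
 \label{eq:p1}
 \\
 E_\nu\big[\tF(S,V^k)^\lambda\big]&\leq1+\lambda\Big[\delta(\ba)+C\lambda G^k+\frac{x^2}{32}+Ck^2G^{2k}\Big].
 \label{eq:p2}
\end{align}
If $G=0$, then $F\equiv1$, and $x_0$ and $k_0$ depend only on $q$.
\end{lem}
{\it Proof:}
Let $\Psi$ be either $q\chi(s=s')/\tF(s,\vv)-1$ or $\Phi_\lambda(s,\vv)$, and expand it as
\[
 \Psi(s,s',\vv)=\sum_{t,t'}c_{t,t'}(\vv)\psi(ts+t's').
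\]
We claim that
\begin{equation}
 |c_{t,t'}(\vv)|\leq C\Lambda_{\ba}(\vv)^{z},
 \label{eq:coef}
\end{equation}
where $z\in\{0,1,2\}$ is the number of zeros among $t$ and $t'$. For $\Phi_\lambda$, with any $|\lambda|\leq1$, this follows from Lemma~\ref{lem:taylor}, (\ref{eq:Lambda}), and $\sum_s[F(s,\vv)-1]=0$. Consequently the Fourier coefficients $b_t$ of $1/\tF=1-\Phi_{-1}$ satisfy $b_0=1+O(\Lambda_{\ba}^2)$ and $b_t=O(\Lambda_{\ba})$ for $t\neq0$. For the first choice of $\Psi$ we have $c_{t,t'}=b_{t+t'}-\chi(t=t'=0)$, which proves the claim.

Fix $(t,t')$ and define
\[
 m_i(v)\equiv\sum_{u,u'}\nu(u,u',v)\psi(a_i[tu+t'u']),
 \qquad
 m_i^*(v)\equiv\mu(v)\hmu_v(a_it)\hmu_v(a_it').
\]
Then $\sum_v|m_i(v)-m_i^*(v)|\leq x$. The contribution of $(t,t')$ to $E_\nu\Psi-E_{\mu^*}\Psi$ is
\[
 \sum_{\emptyset\neq T\subset\{1,\ldots,k\}}\ \sum_{\vv}c_{t,t'}(\vv)\prod_{i\in T}[m_i(v_i)-m_i^*(v_i)]\prod_{i\notin T}m_i^*(v_i).
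\]
Take absolute values, insert (\ref{eq:coef}), and expand $\Lambda_{\ba}^z$. This replaces each zero among $t$ and $t'$ by a sum over nonzero values. For $i\in T$ we bound the new factors $|\hmu_{v_i}|$ by one. Summing over $(t,t')$ gives
\[
 |E_\nu\Psi-E_{\mu^*}\Psi|
 \leq C\sum_{t_1,t_2\neq0}\sum_{T\neq\emptyset}x^{|T|}\prod_{i\notin T}\sum_v\mu(v)|\hmu_v(a_it_1)\hmu_v(a_it_2)|.
\]
By the Cauchy-Schwarz inequality, the last product is at most the average of $\prod_{i\notin T}\phi(a_it_1)$ and $\prod_{i\notin T}\phi(a_it_2)$. Therefore
\begin{equation}
 |E_\nu\Psi-E_{\mu^*}\Psi|\leq C\sum_{t\neq0}\Big[\prod_i[\phi(a_it)+x]-\prod_i\phi(a_it)\Big].
 \label{eq:diff}
\end{equation}

Assume $G>0$. Let $\phi_0\equiv\min_t\phi(t)$, and choose $x_0$ with $Ge^{x_0/\phi_0}<1$. By (\ref{eq:adm}), for large $k$ the right side of (\ref{eq:diff}) is at most
\[
 CG^k\big[e^{kx/\phi_0}-1\big]\leq CG^k\big[kx+k^2x^2e^{kx_0/\phi_0}\big]\leq\frac{x^2}{32}+Ck^2G^{2k}.
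\]

Assume $G=0$. For each $t\neq0$, at least $\lfloor k/(q-1)\rfloor$ of the numbers $\phi(a_it)$ vanish. Hence $F\equiv1$, and the constant in (\ref{eq:diff}) depends only on $q$. With $x_0\equiv4^{-2q}$, the right side is at most $C2^kx^{\lfloor k/(q-1)\rfloor}\leq C2^{-k}x^2\leq x^2/32$ once $k$ is large in terms of $q$.

It remains to evaluate $E_{\mu^*}\Psi$. Under $\mu^*$, the sums $S$ and $S'$ are conditionally independent given $V^k$, each with distribution $F/q$. So the first choice of $\Psi$ has mean $E[\sum_sF/q]-1=0$. The second has mean at most $\delta(\ba)+C\lambda\kappa(\ba)$ by Lemma~\ref{lem:taylor} and (\ref{eq:Lambda}). With (\ref{eq:adm}), this proves the lemma.
\eop

Next we turn to the ensemble. Let $E'$ denote the expectation after steps 1 and 2, before the conditioning. Let $\zz_{\partial j}$ be the list of the symbols of $\zz$ in the columns assigned to row $j$.

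\begin{lem}
\label{lem:compare}
For $\zz\in\Z^n$ and nonnegative functions $\varphi_j$,
\[
 E'\Big[\prod_j\varphi_j(\zz_{\partial j})\Big]\leq(n+1)^{5d|\Z|}\prod_jE[\varphi_j],
\]
where on the right the arguments of $\varphi_j$ are independent with distribution $\nu_{\zz}$.
\end{lem}
{\it Proof:}
A uniformly permuted copy of $\zz$ is an i.i.d.\ sequence with distribution $\nu_{\zz}$, conditioned on having empirical distribution $\nu_{\zz}$. By (A1), the condition has probability at least $(n+1)^{-|\Z|}$. Apply this to each of the at most $5d$ independent layers.
\eop

\begin{lem}
\label{lem:distance}
If $d$ and $n$ are large in terms of $q$ and $r_0$, then the event in step 3 has probability at least $1/2$.
\end{lem}
{\it Proof:}
We bound the expected number of vectors of weight $w\in[1,2\xi n]$ in the kernel of the head. The head has at least $r_0n/2$ rows, with weights in $[d/2,2d]$. It therefore contains $m\geq r_0d/4-1$ whole layers, each of which leaves fewer than $2d$ columns unused.

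Let $w\leq n/(32d)$. For one such layer, place the $w$ nonzero symbols in the $n$ slots one at a time. Call a step \emph{old} if it uses an unused slot or a row that has already been hit. Given the past, this has probability at most $2dw/(n-w)\leq4dw/n$. If all rows vanish, then no row is hit exactly once, so at least $w/2$ steps are old. This has probability at most $2^w(4dw/n)^{w/2}=y^{w/2}$, where $y\equiv16dw/n\leq1/2$. There are at most $(eqn/w)^w=(16eqd/y)^w$ vectors of weight $w$. For large $d$, their expected number in the kernel is at most
\[
 \big(16eqd\,y^{m/2-1}\big)^w\leq y^w\leq\frac{16dw}n\,2^{1-w}.
\]
The sum over $w$ is at most $64d/n$.

Let $n/(32d)<w\leq2\xi n$ and $x\equiv w/n\leq1/2$. For independent symbols that are nonzero with probability $x$, let $p_i$ be the probability that the first $i$ terms of a row sum to zero. Then $p_{i+1}\leq(1-x)p_i+x(1-p_i)$. A row thus vanishes with probability at most $[1+(1-2x)^{d/2}]/2\leq e^{-c_1}$. By Lemma~\ref{lem:compare} and (\ref{eq:xi}), the expected number of all these vectors is at most
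\[
 (n+1)^{5dq}e^{n[h(2\xi)+2\xi\log q]}e^{-c_1r_0n/2}=o(1).
\]
\eop

{\it Proof of Theorem \ref{thm:hash}:}
By Lemma~\ref{lem:distance}, Lemma~\ref{lem:compare} holds for the final ensemble with an extra factor of two. For every alphabet used below, the total factor is at most
\[
 N\equiv2(n+1)^{5dq^2|\V|}=e^{O((\log n)^3)}.
\]
All pattern lengths are within $b$ of $d$. So for a suitable $C_1$ we may replace $x^2/32+Ck^2G^{2k}$ in Lemma~\ref{lem:perturb} by $\omega(x)\equiv x^2/32+C_1d^2G^{2d}$, and $C\lambda G^k$ by $C_1\lambda G^d$.

Fix $(\uu,\vv)$, and put $y\equiv\|\nu_{\uu\vv}-\mu\|$ and
\[
 \Pi\equiv\prod_{j=q}^l\tF_{\ba_j}\big((A\uu)_j,\vv_{\partial j}\big).
\]
If $G=0$ or $y>x_0$, let $\E\equiv\emptyset$ and $\tau\equiv0$. Otherwise let $\E\equiv\{A:\Pi>e^\tau\}$, where
\[
 \tau\equiv\sum_j\delta(\ba_j)+2n\omega(y)+2C_1n^{3/4}G^d+n^{1/3}.
\]
In the latter case, apply Lemma~\ref{lem:compare} and (\ref{eq:p2}) with $\lambda=n^{-1/4}$ and $\nu(u,u',v)=\nu_{\uu\vv}(u,v)\mu(u'|v)$. Since $\|\nu-\mu^*\|=y$ and $l\leq2n$, we get
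\[
 p_A(\E)\leq e^{-\lambda\tau}E[\Pi^\lambda]\leq Ne^{-n^{1/12}}\leq1/n.
\]

Now let $\uu'\neq\uu$ and $x\equiv\|\nu_{\uu\uu'\vv}-\mu^*\|\geq y$. If $x\leq x_0$, then $\Pi\leq e^\tau$ outside $\E$. Lemma~\ref{lem:compare} and (\ref{eq:p1}) give
\[
 p_A(\{A\notin\E:A\uu=A\uu'\})
 \leq e^\tau E\Big[\frac{\chi(A\uu=A\uu')}\Pi\Big]
 \leq Nq^{q-l}e^{\tau+2n\omega(x)}.
\]
Since $2\omega(y)+2\omega(x)\leq x^2/8+4C_1d^2G^{2d}$, this proves (\ref{eq:hash}).

Let $x>x_0$ and $\ww\equiv\uu'-\uu$. If $\ww$ is within distance $\xi n$ of a constant vector, then $A\ww\neq0$ by construction. Otherwise all values of $\nu_{\ww}$ are at most $1-\xi$. By compactness, its Fourier transform satisfies $|\widehat\nu_{\ww}(t)|\leq1-c_2$ for some $t\neq0$, and for all $t\neq0$ if $q$ is prime. Here $c_2>0$ depends only on $q$ and $\xi$. The patterns are mixing, so for independent symbols with distribution $\nu_{\ww}$ a row vanishes with probability
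\[
 \frac1q\Big[1+\sum_{t\neq0}\prod_i\widehat\nu_{\ww}(a_it)\Big]
 \leq\frac1q\Big[1+q(1-c_2)^{\lfloor d/(4q)\rfloor}\Big]
 \leq\frac1q\,e^{x_0^2/16}
\]
for large $d$. By Lemma~\ref{lem:compare}, $p_A(\{A:A\ww=0\})\leq Nq^{q-l}e^{nx^2/8}$, which again proves (\ref{eq:hash}). When $G=0$, all the conditions imposed on $d$ involve only $q$, $r_0$, and $b$.
\eop

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

Write $\imath\equiv-\log\mu(\UU|\VV)$.

{\it Proof of (\ref{eq:upper}):}
Let $r_0\equiv H/(2\log q)$. If $G>0$, Lemma~\ref{lem:delta} gives admissible patterns of two lengths within a constant $b$ of $d$, with average length at most $d$ and $\sum_j\delta(\ba_j)\leq l\ud(d)+C$. If $G=0$, use balanced patterns of length $\lfloor d\rfloor$.

Fix $\eta>0$, and let $l$ be the least integer with
\[
 l[\log q-\ud(d)]\geq nH+\sqrt n[\sigma Q^{-1}(\e)+2\eta]+C[nd^2G^{2d}+n^{3/4}G^d],
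\]
where $C$ is the constant of Theorem~\ref{thm:hash}. For large $d_0$ and $n$ we have $r_0n\leq l\leq2n$. By the central limit theorem, the probability of
\[
 \|\nu_{\UU\VV}-\mu\|\leq n^{-1/3},\qquad\imath\leq nH+\sqrt n[\sigma Q^{-1}(\e)+\eta]
\]
tends to a limit greater than $1-\e$. For each such pair of sequences, Theorem~\ref{thm:hash} and Lemma~\ref{lem:collision} bound the probability of error by $1/n+\exp(-\eta\sqrt n+O(n^{1/3}))$. So some matrix of the ensemble has error probability at most $\e$. Since $\eta$ is arbitrary, (\ref{eq:upper}) follows. The weight bounds hold for every matrix of the ensemble.
\eop

{\it Proof of (\ref{eq:lower}):}
Let $A$ be an optimal matrix with $l=l^*$ rows. The identity matrix shows that $l\leq n$. Choose a set $J$ of columns and a set $I$ of rows. Let $\ba_j$ and $S_j$ be the pattern and the value of row $j$ after the columns in $J$ are deleted. Put $\zeta_j\equiv\log F_{\ba_j}(S_j,\VV_{\partial j\setminus J})$.

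For each $\vv$, the function
\[
 P^\circ(\uu_J,\bs)\equiv q^{-|J|-l}\prod_{j\in I}F_{\ba_j}(s_j,\vv_{\partial j\setminus J})
\]
is a probability distribution. The pair $(\uu_J,\bs)$ determines $A\uu$, so distinct correctly decoded sequences have distinct pairs. Hence the correctly decoded $\uu$ with $\mu(\uu|\vv)\leq P^\circ(\uu_J,\bs)/n$ have total probability at most $1/n$. This standard information-spectrum argument gives
\begin{equation}
 P\Big(\imath\leq(l+|J|)\log q-\sum_{j\in I}\zeta_j+\log n\Big)\geq1-\e-\frac1n.
 \label{eq:spectrum}
\end{equation}
With $I=J=\emptyset$, the central limit theorem shows that $l\geq cn$, and it proves (\ref{eq:lower}) when $G=0$. When $G>0$, by the same theorem it suffices to find $I$ and $J$ such that, with probability $1-o(1)$,
\begin{equation}
 \sum_{j\in I}\zeta_j-|J|\log q\geq l\ld(d)-o(\sqrt n+nG^d).
 \label{eq:goal}
\end{equation}
The difficulty is that heavy columns make the $\zeta_j$ dependent.

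Put $\Delta\equiv\sum_{j\in I}E[\zeta_j]=\sum_{j\in I}\delta(\ba_j)$. By Lemma~\ref{lem:taylor}, (\ref{eq:kappa}), and (\ref{eq:Lambda}), $E[\zeta_j^2]\leq C\delta(\ba_j)$. Let $\zeta_j=\sum_T\zeta_{j,T}$ be the decomposition (A3) with respect to the independent pairs $(U_i,V_i)$. If $N_T$ rows contain all the columns in $T$, then orthogonality and the Cauchy-Schwarz inequality give
\begin{equation}
 \Var\Big[\sum_{j\in I}\zeta_j\Big]\leq\sum_{T\neq\emptyset,\ T\cap J=\emptyset}N_T\sum_{j\in I}E[\zeta_{j,T}^2].
 \label{eq:var}
\end{equation}
Let $J_1$ and $J_2$ be the sets of columns of weight greater than $n^{0.45}$ and $n^{0.55}$, respectively. Then $|J_1|\leq dn^{0.55}$ and $|J_2|\leq dn^{0.45}$. Let $\ba'_j$ be the pattern of row $j$ after $J_1$ is deleted, and put $\kappa_j\equiv\kappa(\ba'_j)$.

First assume that $\sum_j\kappa_j\geq n^{0.6}$. Take $J\equiv J_1$, and let $I$ contain all rows. Then $\Delta\geq n^{0.6}/(2q)$ by (\ref{eq:kappa}), and $\Delta\geq l\ld(d)$ because $\ld$ is convex and decreasing. We have $|J|=o(\Delta)$, and the variance is at most $Cn^{0.45}\Delta=o(\Delta^2)$. Chebyshev's inequality gives (\ref{eq:goal}).

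Next assume that $\sum_j\kappa_j<n^{0.6}$. Take $J\equiv J_2$ and $I\equiv\{j:\kappa_j\leq n^{-0.3}\}$. At most $n^{0.9}$ rows are omitted, so the rows in $I$ have average weight at most $d+o(1)$. By Lemma~\ref{lem:delta}, $\Delta\geq[1-o(1)]l\ld(d)$.

Given $\VV$ and $\UU_{J_1}$, the distribution of $S_j$ is $F'/q$, where $F'$ is a translate of $F_{\ba'_j}$. With $F\equiv F_{\ba_j}$, both $|F-1|$ and $|F'-1|$ are at most $\Lambda_{\ba'_j}$. Since $\sum_sF'(F-1)=\sum_s(F'-1)(F-1)$, Lemma~\ref{lem:taylor} yields $|E[\zeta_j|\VV,\UU_{J_1}]|\leq C\Lambda_{\ba'_j}^2$. Averaging over the symbols $V_i$ with $i\notin J_1$ and using (\ref{eq:Lambda}) and (A3), we obtain
\[
 \sum_{T\subset J_1}E[\zeta_{j,T}^2]=E\big[E[\zeta_j|\UU_{J_1},\VV_{J_1}]^2\big]\leq C\kappa_j^2.
\]
In (\ref{eq:var}) we have $N_T\leq n^{0.45}$ if $T\not\subset J_1$, and $N_T\leq n^{0.55}$ always. The variance is thus at most
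\[
 Cn^{0.45}\Delta+Cn^{0.55}\sum_{j\in I}\kappa_j^2\leq Cn^{0.45}\Delta+Cn^{0.85}=o\big((\Delta+\sqrt n)^2\big).
\]
Since $|J|=o(\sqrt n)$, Chebyshev's inequality again gives (\ref{eq:goal}).
\eop

{\it Proof of Corollary \ref{cor:main}:}
Divide (\ref{eq:lower}) and (\ref{eq:upper}) by $n$ and use Lemma~\ref{lem:delta}. This gives the case $G=0$ and part 1. It also gives $R(d)-H=[1+o(1)]H\ld(d)/\log q$ when $q$ is prime or $\mu$ has full support. The formulas for $d(\gamma)$ follow because $R$ is non-increasing and $\log\ld$ has slopes at most $-c$. Matrices with vanishing error probability have $l/n\geq H/\log q-o(1)$, so column weights at most $w$ imply average row weight at most $(w\log q)/H+o(1)$. Together with the last sentence of Theorem~\ref{thm:main}, this gives the column weight. Finally, $l^*\log q-nH-\sqrt n\sigma Q^{-1}(\e)$ lies between $cnG^d-o(\sqrt n)$ and $CnG^d+o(\sqrt n)$, which proves part 3.
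\eop

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $A$ have error probability at most $\e$, row weights $k_1,\ldots,k_l$ of average at most $d$, and syndrome $(S_1,\ldots,S_l)$. Let $\Delta$ be the sum of the deficiencies of its rows. Let $K$ be the divergence between the distribution of the syndrome and the product of its marginals. By Fano's inequality,
\[
 l\log2-\Delta-K=H(S_1,\ldots,S_l)\geq nH-(\e n+1)\log2.
\]
In particular, $l\geq r_0n$ with $r_0\equiv H/(2\log2)$ when $\e$ is small and $n$ is large. It suffices to prove that $\Delta+K\geq l\ld(d)+cnd^2G^{2d}$. If $\Delta\geq2l\ld(d)$, this follows from Lemma~\ref{lem:delta}. Since $\Delta\geq l\ld(d)$ always holds, we assume that $\Delta<2l\ld(d)$ and show that $K\geq cnd^2G^{2d}$.

By (\ref{eq:kappa}), $\sum_jG^{k_j-d}\leq Cl$, and hence $\sum_j\max\{d-k_j,0\}\leq Cl$. The average weight is at most $d$, so $\sum_j|k_j-d|\leq Cl$. Thus at least $l/2$ rows have $|k_j-d|\leq C$. These rows contain at least $r_0nd/4$ nonzero entries.

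Put $m\equiv\lfloor r_0d/8\rfloor$. In each column, divide these entries into groups of size $m$, leaving fewer than $m$ over. This gives at least $n$ groups. For $j\neq j'$, let $M_{jj'}$ be the number of groups that meet both row $j$ and row $j'$, and put $M_{jj}\equiv0$. The symmetric matrix $M$ has row sums at most $2dm\leq d^2$. Therefore its operator norm and Frobenius norm satisfy
\[
 \|M\|_{\mathrm{op}}\leq d^2,\qquad\|M\|_{\mathrm F}^2\geq\sum_{j,j'}M_{jj'}\geq nm(m-1).
\]

Let $Y_j\equiv(-1)^{S_j}-E[(-1)^{S_j}]$. If $M_{jj'}>0$, then the two rows share $t\geq M_{jj'}$ columns, and
\[
 E[Y_jY_{j'}]=G^{(k_j+k_{j'})/2}[G^{-t}-1]\geq c_3G^dM_{jj'}
\]
for a constant $c_3>0$. Apply (A4) to $\lambda\YY^{\mathsf T}M\YY$ with $\lambda\equiv c_3G^d/32$. For large $d$, (A5) applies under the product of the marginals. We obtain
\[
 K\geq[\lambda c_3G^d-16\lambda^2]\|M\|_{\mathrm F}^2=\frac{c_3^2G^{2d}}{64}\|M\|_{\mathrm F}^2\geq cnd^2G^{2d}.
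\]
\eop

\subsection{Proof of Theorem \ref{thm:sw}}

For any source, subadditivity of entropy and the convexity and monotonicity of $\ld$ give $H(A\UU|\VV)\leq l[\log q-\ld(d)]$. By Fano's inequality, the quantities $H(AX^n|Y^n)$, $H(BY^n|X^n)$, and $H(AX^n)+H(BY^n)$ are at least $nH(X|Y)$, $nH(Y|X)$, and $nH(X,Y)$, respectively, up to $o(n)$. This proves part 1; the argument is Gallager's.

For part 2, draw $A$ and $B$ independently from the ensemble, with the balanced pattern $\ba$ and with $\lfloor nR_X/\log|\X|\rfloor$ and $\lfloor nR_Y/\log|\Y|\rfloor$ rows. The conditional entropies are positive, so $r_0$ can be chosen to depend only on the source. A balanced pattern is admissible for every source, so Theorem~\ref{thm:hash} applies to all four sources in (\ref{eq:region}).

It suffices to consider pairs of positive probability with $\|\nu_{\xx\yy}-\mu_{XY}\|\leq n^{-1/3}$. A competing pair differs from $(\xx,\yy)$ in $\xx$ only, in $\yy$ only, or in both. In the first two cases the probability of an error vanishes by Lemma~\ref{lem:collision} and the first two inequalities of (\ref{eq:region}). In the third case it vanishes by Lemma~\ref{lem:pair} and the last inequality. The final assertions of the theorem follow from Lemma~\ref{lem:delta}, (\ref{eq:binary}), (\ref{eq:kappa}), and (\ref{eq:adm}).
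\eop

\subsection{Proof of Theorems \ref{thm:gp}--\ref{thm:oho}}

In each problem we replace the auxiliary variable by its $\eta$-lift on $\GFq$ for a small $\eta$, and keep the same letter for it. We use the ensemble with $r_0\equiv\log2/(2\log q)$, $b\equiv1$, and balanced patterns of length $d\equiv\lceil d_0\rceil$, where $d_0$ is the constant of Theorem~\ref{thm:hash} for $G=0$. All weights are then bounded in terms of $q$, and hence in terms of the size of the original auxiliary alphabet.

The matrices $A$ and $B$ are the first $l_A$ rows and the remaining rows of one matrix with $l$ rows. Whenever $r_0n\leq l_A\leq l\leq2n$, Theorem~\ref{thm:hash} shows that both $A$ and the whole matrix have the $(e^{o(n)},0)$-hash property relative to each source in (\ref{eq:lift}).

As in \cite{YAG}, we compare the code with an \emph{ideal model}. In that model, all sequences are drawn memorylessly from the joint distribution, independently of the matrices. On the event $\cS$ of Lemma~\ref{lem:saturation}, the actual joint distribution of the matrices and sequences is at most $e^{o(n)}$ times the ideal one. So an event that is exponentially unlikely in the ideal model has actual probability $o(1)$.

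Two kinds of events are exponentially unlikely in the ideal model. The first is a fixed deviation of an empirical average from its mean. The second is a failure of ML decoding with a matrix whose rate exceeds the conditional entropy by a fixed amount; this follows from the first and from Lemma~\ref{lem:collision} with $\beta=0$.

{\it Proof of Theorem \ref{thm:gp}:}
We may assume $R>0$. By (\ref{eq:lift}), we can choose the lift and $\gamma>0$ such that $H(W|Z)-H(W|Y)>R+\gamma$. Put
\[
 l_A\equiv\Big\lceil\frac{n[H(W|Y)+\gamma]}{\log q}\Big\rceil,
 \qquad
 l\equiv\Big\lfloor\frac{nH(W|Z)}{\log q}\Big\rfloor.
\]
Let $(\cc,\mm)\equiv(A\UU_0,B\UU_0)$ with $\UU_0$ uniform. Apply Lemma~\ref{lem:saturation} to the whole matrix and the source $(W,Z)$. With probability $1-o(1)$, the whole matrix has rank $l-o(n)$ and $g_A(A\ww|\yy)=\ww$. Since $A\ww=\cc$ and $B\ww=\mm$, decoding then succeeds.

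Fix $(A,B,\cc)$ for which the rank bound holds and the conditional error probability is $o(1)$. Given these, $\mm$ is uniform on the affine space $\{B\ww:A\ww=\cc\}$. Delete each row of $B$ that is a linear combination of the rows of $A$ and the earlier rows of $B$. The deleted symbols of $\mm$ are determined by $\cc$ and the remaining symbols, so the code is unchanged. The message is now uniform on $\GFq^{l_B}$ with $l_B\geq l-l_A-o(n)$. The rate is at least $R$ for large $n$.
\eop

{\it Proof of Theorem \ref{thm:wz}:}
We may assume $\gamma<\log2$. Choose a lift of an optimal $Y$ for which $I(X;Y)-I(Y;Z)$ and the expected distortion change by less than $\gamma/3$. Put
\[
 l_A\equiv\Big\lfloor\frac{nH(Y|X)}{\log q}\Big\rfloor,
 \qquad
 l\equiv\Big\lceil\frac{n[H(Y|Z)+\gamma/3]}{\log q}\Big\rceil.
\]
The rate of $B$ tends to $I(X;Y)-I(Y;Z)+\gamma/3$. Let $\cc\equiv A\UU_0$, and apply Lemma~\ref{lem:saturation} to $A$ and the source $(Y,X)$. With probability $1-o(1)$, the sequence $\yy\equiv g_A(\cc|\xx)$ satisfies $g_{AB}(A\yy,B\yy|\zz)=\yy$, and the distortion per symbol is at most $D+2\gamma/3$. Since $\rho$ is bounded, some fixed $(A,B,\cc)$ has the required expected distortion.
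\eop

{\it Proof of Theorem \ref{thm:oho}:}
The helper uses the preceding construction without side information, with the $\eta$-lift of $Z$ as the auxiliary variable. By (\ref{eq:lift}), its rate can be kept below $R_Y$ for small $\eta$. Let $Z'$ be the image of the lift under $\pi$, and let $\zz$ be the image of the sequence reproduced by the decoder. The normalized log-likelihood $-n^{-1}\log\mu_{X|Z'}(\xx|\zz)$ converges in probability to $H(X|Z')$, and $\nu_{\xx\zz}$ converges in probability to $\mu_{XZ'}$.

Draw $\widehat B$ independently, with the patterns used in the proof of (\ref{eq:upper}) for the source $(X,Z)$. We may assume $R_X\leq\log|\X|$, since otherwise the identity matrix suffices. Decode $\xx$ with the likelihood $\tmu\equiv\mu_{X|Z'}$. As $\eta\to0$, we have $\mu_{XZ'}\to\mu_{XZ}$ and $\tmu\to\mu_{X|Z}$. The assumed inequality for $R_X$ is strict, so for small $\eta$ the error probability vanishes by Theorem~\ref{thm:hash} and Lemma~\ref{lem:collision}.
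\eop

\section{Conclusion}

A hash property relative to the source removes the logarithmic weights from the coding theorems of \cite{MM}. For lossless coding with side information it gives the optimal trade-off between weight and rate, from constant weights up to the weight at which the optimal second-order rate is reached. For the Gel'fand-Pinsker and Wyner-Ziv problems it gives the optimal rates at a fixed weight.

Several questions remain open. If $q$ is not prime and the source lacks full support, we determine the redundancy in general only up to a constant factor. We prove no converse for the One-helps-one problem, and we do not find the least $w_0$ in Theorems~\ref{thm:gp} and~\ref{thm:wz}. Finally, all the results concern ML coding, and we make no claim about iterative algorithms.

\appendix
\subsection*{Method of Types and Standard Inequalities}

\begin{itemize}
 \item[(A1)] \cite[Chapter 2]{CK} Sequences in $\Z^n$ have at most $(n+1)^{|\Z|}$ empirical distributions. If $\nu$ is one of them, an i.i.d.\ sequence with distribution $\nu$ has empirical distribution $\nu$ with probability at least $(n+1)^{-|\Z|}$. For fixed $\zz$ and a possible joint empirical distribution $\nu$, the set $\{\uu:\nu_{\uu\zz}=\nu\}$ has size $\exp(nH_\nu(U|Z)+O(\log n))$. Under a memoryless channel $P(u|z)$ its probability is at most $e^{-nD}$, where $D$ is the divergence of $\nu$ from $\nu_{\zz}(z)P(u|z)$.

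 \item[(A2)] (Blowing-up, \cite{CK}\cite{BLM}) If a subset of $\U^n$ has uniform measure at least $e^{-s}$, then a uniform sequence is within Hamming distance $\sqrt{ns/2}+t$ of it with probability at least $1-e^{-2t^2/n}$.

 \item[(A3)] (Hoeffding decomposition, \cite{ES}) A function $\zeta$ of independent variables $Z_1,\ldots,Z_n$ decomposes linearly as $\sum_T\zeta_T$ over $T\subset\{1,\ldots,n\}$. Components with different $T$ are orthogonal, and $E[\zeta|Z_J]=\sum_{T\subset J}\zeta_T$. If $\zeta$ does not depend on $Z_i$, then $\zeta_T=0$ for all $T\ni i$.

 \item[(A4)] (Variational formula, \cite[Chapter 4]{BLM}) For every bounded $\varphi$, $D(P\|P')\geq E_P[\varphi]-\log E_{P'}[e^\varphi]$.

 \item[(A5)] Let $Y_j$ be independent and centered, each with values in an interval of length two. Let $M$ be symmetric with zero diagonal, and let $32\lambda^2\|M\|_{\mathrm{op}}^2\leq1$. Then $\log E[\exp(\lambda\YY^{\mathsf T}M\YY)]\leq16\lambda^2\|M\|_{\mathrm F}^2$.

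 Indeed, decoupling \cite[Theorem 6.1.1]{Ver} bounds the expectation by $E[\exp(4\lambda\YY^{\mathsf T}M\YY')]$, where $\YY'$ is an independent copy. By Hoeffding's lemma, replacing both vectors by standard Gaussian vectors does not decrease this. The result is $\prod_i(1-16\lambda^2s_i^2)^{-1/2}\leq\exp(16\lambda^2\sum_is_i^2)$, where $s_i$ are the eigenvalues of $M$.
\end{itemize}

\end{document}
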